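\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\vir}{{\rm vir}}

\title[Toda lattices and curves of arbitrary genus]
{Finite-difference Toda lattices\\ and quasimaps from curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

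\section{Introduction}

Let $G$ be a simply connected simple complex Lie group of rank $r$, with
maximal torus $T$, Weyl group $W$ and flag manifold $X=G/B$. We expand weights
$\la$ in the fundamental weights $\omega_i$ and degrees $d$ of curves in the
simple coroots, and put $\la\cdot d=\sum\la_id_i$, $\rho=\sum\omega_i$,
$|d|=\rho\cdot d$. Let $p_i$ be the line bundle on $X$ whose sections form the
fundamental representation $V_i$. Then
$K_G(X)=\ZZ[p_1^{\pm1},\dots,p_r^{\pm1}]$, and the constant bundle $V_i$ is
represented by its character $\chi_i(p)$. We label the $T$-fixed points by
$w\in W$ so that $\La\in T$ acts on the fiber of $p^\la$ at $w$ by
$\La_w^\la:=\La^{w\la}$, and on the cotangent space by $\La_w^{-\alpha}$,
$\alpha>0$.

Givental and Lee \cite{GL} proved for $G=SL_{r+1}$ that Euler characteristics of
line bundles on compactified spaces of maps $\CC P^1\to X$ add up to an
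eigenfunction of the finite-difference Toda operator. We show that neither the
genus of the source nor its circle action is essential. There is a Toda system
at every smooth point of every nodal curve, and the role of $q$ is played by the
cotangent line at that point. We then solve these equations.

\medskip

Let $\pi:C\to S$ be a family of connected projective nodal curves of genus $g$.
The base is an algebraic stack of finite type, for instance a variety with a
group action, and $K(S)$ is its Grothendieck ring of perfect complexes. Let $E$
be a $G$-bundle on $C$. The {\em graph space} $\pr:M_d\to S$ consists of the
stable maps $f:\Sigma\to E/B$ with $\deg f^*p_i=d_i$ whose projection $c$ to a
fiber of $\pi$ is a contraction of rational trees and chains, that is,
$Rc_*\cO=\cO$. A collection $N=(N_1,\dots,N_r)$ of line bundles on $C$ gives a
line bundle on $M_d$, the product of Deligne pairings
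\[ P^N=\bigotimes_i\,\langle f^*p_i,\,c^*N_i\rangle . \]
We study the following series with coefficients in $K(S)$, as a function of $N$:
\begin{equation}\label{G}
\cG(N)=\sum_d Q^d\,\pr_*(\cO^{\vir}\otimes P^N).
\end{equation}

Let $x:S\to C$ be a section through the smooth locus, and put
$q=x^*\omega_{C/S}$. Write $N(\mu x)$ for the collection $N_i(\mu_ix)$, and
$N_x^\beta$ for $\bigotimes x^*N_i^{\beta_i}$. The operators
\[ (\hat p^{\,\mu}F)(N)=F(N(\mu x)),\qquad
   (\hat Q^\beta F)(N)=Q^\beta N_x^\beta\,F(N) \]
satisfy
$\hat p^{\,\mu}\hat Q^\beta=q^{-\mu\cdot\beta}\hat Q^\beta\hat p^{\,\mu}$.

Denote by $X_{m,d}$ the space of genus $0$, degree $d$ stable maps to $X$ with
$m$ marked points, and by $L$ the cotangent line at the first point. The
$J$-function of $X$ is $J(Q,p,q)=\sum_{d\ge0}Q^dJ_d(p,q)$, where $J_0=1$ and
$J_d=\ev_*[(1-q)^{-1}(1-qL)^{-1}]$ is pushed forward from $X_{1,d}$. We regard
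$J_d$ as a rational function of $p,q$ by restricting it to the fixed point
$w=1$. The {\em Toda operators}
$\hat H_i=\sum_{\beta\geq0}\hat Q^\beta h_{i,\beta}(\hat p,q)$ are defined by the
triangular system
\begin{equation}\label{rec}
\sum_{0\le\beta\le d}h_{i,\beta}(p\,q^{\beta-d},q)\,J_{d-\beta}(p,q)
=\chi_i(p)\,J_d(p,q),
\end{equation}
where $p\,q^\gamma$ has coordinates $p_jq^{\gamma_j}$. For $G=SL_{r+1}$ the
operator of \cite{GL} is
\[ \hat H_r=\hat p_1^{-1}+\sum_{j=1}^r\hat p_j\hat p_{j+1}^{-1}(1-\hat Q_j),
\qquad \hat p_{r+1}=1 . \]

\medskip

{\bf Theorem 1.} {\em The $h_{i,\beta}$ are integer Laurent polynomials, almost
all zero, and the operators $\hat H_i$ commute. For every family $(C,E,x)$ of
any genus,
\[ \hat H_i\,\cG=V_{i,x}\cdot\cG,\qquad i=1,\dots,r, \]
where $V_{i,x}$ is the fiber along $x$ of the bundle $V_{i,E}$ associated with
$E$ and $V_i$.}

\medskip

When $x$ is allowed to move, these equations determine the Chern character of
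$\cG$ on smooth curves from its constant term. The series
\[ \cF(Q,p,\psi)=\psi\,\ln J(Q,p,e^\psi)=\cF_0+\psi\cF_1+\cdots \]
has no negative powers of $\psi$ (Section 4.1).

\medskip

{\bf Theorem 2.} {\em Let $C\to S$ be a family of smooth curves over a smooth
connected quasi-projective variety, and let $E$ be trivial. Put
$\psi=c_1(\omega_{C/S})$ and $\nu_i=c_1(N_i)$, and let
$\varepsilon_1,\dots,\varepsilon_g$ be the Chern roots of the Hodge bundle.
Then, $T$-equivariantly,
\[ \ch\cG(N)=\sum_{w\in W}\La_w^{\deg N}
\prod_{\alpha>0}\frac{\prod_{j=1}^g(1-\La_w^{-\alpha}e^{\varepsilon_j})}
{1-\La_w^{-\alpha}}\;
\exp\bigl(-\pi_*\cF(Qe^{\nu},\La_w,\psi)\bigr). \]}

\medskip

For a single smooth curve only the classical Hamiltonians
$H_i(p,Q)=\sum Q^\beta h_{i,\beta}(p,1)$ are needed. For each $w$ the equations
\begin{equation}\label{classical}
H_i(p,Q)=\chi_i(\La),\qquad i=1,\dots,r,
\end{equation}
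have a unique power series solution $p(w)\equiv\La_w \bmod Q$. There are now
further line bundles to consider, since $M_d$ maps to $\Jac(C)^r$
(Section 1.3). A symmetric integer $r\times r$ matrix $\kappa$ defines a divisor
class $\theta_\kappa$ on $\Jac(C)\otimes\ZZ^r$, the unit matrix giving the
product polarization. Let $\Theta_\kappa$ be a line bundle of this class, and put
\[ \Delta_\kappa(p)=p^{-\rho}\det\Bigl(p_j\frac{\p H_i}{\p p_j}
-\sum_kQ_k\frac{\p H_i}{\p Q_k}\,\kappa_{kj}\Bigr)_{i,j}. \]

{\bf Theorem 3.} {\em Let $C$ be a smooth curve of genus $g$, and
$\deg N=\la$. For trivial $E$,
\begin{equation}\label{verlinde}
\sum_dQ^d\,\chi_T(M_d,\cO^{\vir}\otimes P^N\otimes\Theta_\kappa)
=\sum_{w\in W}p(w)^\la\,\frac{\Delta_\kappa(p(w))^g}{\Delta_0(p(w))}.
\end{equation}
For arbitrary $E$ the non-equivariant Euler characteristics are obtained by
putting $\La=1$ in the coefficients.}

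\medskip

Like the Verlinde formula, (\ref{verlinde}) computes dimensions of spaces of
sections. Let $Y_d$ be the normalization of Drinfeld's space of degree $d$
quasi-sections of $E/B$. The bundles $P^N$ and $\Theta_\kappa$ descend to it.

\medskip

{\bf Theorem 4.} {\em Fix a smooth curve $C$ and a degree $d$, and let $E$ be
general. Then $Y_d$ has rational singularities. Suppose that $\la_i>2g-2$ for
all $i$ and that $\kappa$ is positive semidefinite. Then a line bundle $\cL$ on
$Y_d$ numerically equivalent to $P^N\otimes\Theta_\kappa$ has no higher
cohomology, and $\dim H^0(Y_d,\cL)$ is the coefficient of $Q^d$ in
{\rm(\ref{verlinde})} at $\La=1$.}

\medskip

{\bf Remarks.} (1) Take $C=\CC P^1$ and $E$ trivial, work equivariantly with
respect to $\CC^*\times G$, and put $N=\cO(-z\cdot0)$. Then (\ref{G}) is the
generating function of \cite{GL}. The operator $\hat Q$ multiplies by
$Q'=Qq^z$ at $x=0$ and by $Q$ at $x=\infty$, and the cotangent lines there are
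$q$ and $q^{-1}$. The two equations of \cite[Theorem 1]{GL} are thus the cases
$x=0,\infty$ of Theorem 1.

(2) We claim no novelty for the equations on $\CC P^1$. For simply laced $G$,
Braverman and Finkelberg \cite{BF1} identified them with the Toda system of the
quantum group, as conjectured in \cite{GL}. They also observed that the
conjecture fails verbatim for other $G$. Difference equations are derived from
semi-infinite flag manifolds in \cite{Ka1,Orr} and in the recent preprint
\cite{qT}, which goes beyond the simply laced case. For $\CC P^1$, rational
singularities and vanishing for dominant $\la$ are due to \cite{BF1,BF2,Ka2}.
Our proofs do not rely on these results.

(3) In positive genus the closest results known to us are the $K$-theoretic
formulas of Sinha and Zhang \cite{SZ} for Grassmannians, and the cohomological
Vafa--Intriligator formulas for Quot schemes \cite{MO} and hyperquot schemes
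\cite{OSX}. All of them concern type $A$ and a fixed curve. A sum of
$(g-1)$-st powers, as in (\ref{verlinde}) with $\kappa=0$, is predicted by the
gluing axioms of quantum $K$-theory \cite{Lee}; see also the index formula of
\cite{TW}. An exponential of tautological classes, as in Theorem 2, is typical
of semisimple field theories \cite{Te}. Our theorems identify these quantities
for every $G$.

(4) The smoothness of the universal graph space is due to Campbell \cite{Ca}
when the curve is fixed. The trading of line bundles for boundary divisors in
Section 2 adapts the mechanism behind the shift operators of \cite{GT,IMT}.
Growth estimates for $J_d$ and canonical classes are used in related ways in
\cite{GL,BF1,ACT}.

(5) The bound $2g-2$ in Theorem 4 cannot be lowered in general (Section 5.4).
Although Theorem 1 holds for nodal curves, we solve the equations only for
smooth ones. Partial flag manifolds are not treated.

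(6) Section 1 describes the moduli spaces. Theorem 1 is proved in Section 2
with power series in place of $\hat H_i$, and in Section 3 these series are
identified and shown to be finite. Theorems 2 and 3 are proved in Section 4, and
Theorem 4 in Section 5.

\section{Graph spaces}

{\bf 1.1.} Let $\fB$ be the stack of triples $(C,E,N)$ of genus $g$, and $\fB'$
the stack of such triples with a smooth point $x\in C$. Both are smooth, as
nodal curves and bundles on them are unobstructed. Let $\cM_d\to\fB$ be the
universal graph space. Let $\cM'_d\to\fB'$ be its analogue for stable maps with
one marked point $\xi\in\Sigma$ such that $c(\xi)=x$.

\medskip

{\bf Proposition 1.} {\em The stacks $\cM_d$ and $\cM'_d$ are smooth, and the
smoothing parameters of the nodes of $\Sigma$ are part of a local coordinate
system. They are proper over $\fB$ and $\fB'$ respectively.}

\medskip

{\em Proof.} Locally, mark smooth points of $C$ which make it stable and avoid
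the images of the contracted components. Then $c$ is the stabilization of the
marked curve $\Sigma$. So the stack of contractions $c$, with or without $\xi$,
shares local smooth covers with a stack of pointed nodal curves $\Sigma$. It is
therefore smooth, and the nodes are smoothed independently.

Let $\mathcal T$ be the vertical tangent bundle of $E/B\to C$. The obstruction
to extending $f$ along a deformation of $(c,E)$ lies in
$H^1(\Sigma,f^*\mathcal T)$. Changing the deformation of $E$ changes the
obstruction through the map
\[ H^1(C,\operatorname{ad}E)=H^1(\Sigma,c^*\operatorname{ad}E)\to
H^1(\Sigma,f^*\mathcal T). \]
This map is onto, because $c^*\operatorname{ad}E\to f^*\mathcal T$ is onto and
$\Sigma$ is a curve. Hence our stacks are smooth over the stacks of
contractions.

The condition $Rc_*\cO=\cO$ is open. It is also closed, since stabilization
commutes with base change and stable curves have separated moduli. Over a base
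of finite type the degree of the quotient $f^*p_i$ of $c^*V_{i,E}$ is bounded
below on every component of $\Sigma$, so finitely many homology classes occur
for a given $d$. Properness now follows from that of spaces of stable maps
\cite{FP}. \qed

\medskip

For a fixed smooth $C$ the same smoothness statements are
\cite[Propositions 2.4.1 and 4.4.1]{Ca}.

\medskip

{\bf 1.2.} A family $(C,E,N)$ is a morphism $S\to\fB$, and
$M_d=\cM_d\times_\fB S$. Its virtual structure sheaf is
$\cO^{\vir}=\sum(-1)^k\operatorname{Tor}_k^{\fB}(\cO_{\cM_d},\cO_S)$. By base
change, the coefficients of (\ref{G}) are pull-backs of the complexes
$R\pr_*P^N$ on $\fB$, which are perfect because $\fB$ is smooth. It is therefore
enough to prove identities for $\cG$ over open substacks of finite type in $\fB$
or $\fB'$. There $\cO^{\vir}=\cO$, and the exponents of $Q$ are bounded below.

Recall \cite{De} that the Deligne pairing of line bundles on a family of curves
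$\pi$ is $\langle A,A'\rangle=\det R\pi_*((A-1)(A'-1))$. It is bimultiplicative,
commutes with base change, and is multiplicative under gluing of curves. Its
first Chern class is $\pi_*(c_1(A)c_1(A'))$. Moreover
\begin{equation}\label{deligne}
\langle A,\cO(\xi)\rangle=\xi^*A,\quad
\langle A,\pi^*A''\rangle=(A'')^{\deg A},\quad
\langle A,\cO(Z)\rangle=\cO(kD).
\end{equation}
Here $\xi$ is a section through the smooth locus, and $Z$ is a Cartier divisor
formed by subcurves over a divisor $D$ in a smooth base, on which $A$ has degree
$k$. The last formula holds because $R\pi_*((A-1)\cO_Z(Z))$ is supported on $D$
and has generic length $k$.

\medskip

{\bf 1.3.} Suppose that the curves $C$ are smooth. Over $\cM_d$ the map $c$ is
an isomorphism outside a subset of codimension $2$ in the smooth stack
$C\times_\fB\cM_d$. Hence $f^*p_i$ extends to a line bundle $\cP_i$ on this
stack, with a homomorphism $V_{i,E}\to\cP_i$. On each curve this homomorphism is
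the Pl\"ucker map of the main component of $\Sigma$, multiplied by a section
vanishing to order $\beta_i$ where a tree of degree $\beta$ is attached
\cite[Section 3]{Ca}. We get a morphism
\[ \phi:M_d\to QM_d\subset\prod_i\operatorname{Quot}_i . \]
Here $\operatorname{Quot}_i$ parametrizes rank one subsheaves
$\cP_i^{-1}\subset V_{i,E}^*$ of degree $-d_i$. The image $QM_d$ is the space of
{\em quasimaps}, that is, of sections of $E/B$ together with $r$ effective
divisors on $C$.

The bundles $c^*\cP_i$ and $f^*p_i$ differ by exceptional divisors of $c$. By
(\ref{deligne}), $P^N=\bigotimes\langle\cP_i,N_i\rangle$, so $P^N$ is pulled
back from $QM_d$. For a single curve with a base point $x_0$, the bundles
$\cP_i(-d_ix_0)$ define the map $QM_d\to\Jac(C)^r$.

\section{Boundary divisors and recursion}

{\bf 2.1.} On $\cM'_d$ we have the cotangent line $\ell$ at $\xi$, and the map
$\ev:\cM'_d\to[X/G]$ given by the point $f(\xi)\in E_x/B$. For $\beta>0$ let
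$D_\beta\subset\cM'_d$ be the divisor where a node cuts off a tree of degree
$\beta$ which is contracted to $x$ and contains $\xi$. By stability, the degrees
cut off by successive nodes on the way to $\xi$ are nonzero and strictly
decreasing. So the $D_\beta$ are smooth and transversal, and $D_\beta$ meets
$D_\gamma$ only if $\beta$ and $\gamma$ are comparable. We claim that
\begin{equation}\label{compare}
\begin{gathered}
\ell=q\otimes\cO\Bigl(\sum_\beta D_\beta\Bigr),\\
P^{N(\mu x)}=P^N\otimes\ev^*p^\mu\otimes
\cO\Bigl(\sum_\beta(\mu\cdot\beta)D_\beta\Bigr).
\end{gathered}
\end{equation}
Indeed, near a general point of $D_\beta=\{t=0\}$ the curve $\Sigma$ is given by
$uv=t$, where $u$ is a coordinate on $C$ and $v$ a coordinate on the contracted
component. The relation $du=-t\,dv/v^2$ gives the first formula. The relation
$u-u(x)=t(1/v-1/v(\xi))$ shows that $c^*x=\xi+\sum Z_\beta$, where $Z_\beta$ is
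the tree cut off over $D_\beta$. The second formula follows by (\ref{deligne}).

Cutting $\Sigma$ at the node gives
\[ D_\beta=\cM'_{d-\beta}\times_{[X/G]}[X_{2,\beta}/G], \]
where the first marked point of $X_{2,\beta}$ is the node and the second is
$\xi$. In these terms
\begin{equation}\label{restrict}
\cO(-D_\beta)|_{D_\beta}=\ell\boxtimes L,\qquad
P^N|_{D_\beta}=P^N\otimes N_x^\beta ,
\end{equation}
with $\ell$ and $P^N$ on the right taken from $\cM'_{d-\beta}$. The second
formula holds because on the tree $c^*N_i$ is the pull-back of $x^*N_i$. For
$\gamma<\beta$, the bundle $\cO(D_\gamma)|_{D_\beta}$ is pulled back from the
corresponding boundary divisor of $X_{2,\beta}$.

\medskip

{\bf 2.2.} For $a\in K_G(X)[q^{\pm1}]$ and an integer-valued function $m$ on the
degrees $\beta>0$, put $\cO(m)=\cO(\sum m(\beta)D_\beta)$ and
\[ [a,m](N)=\sum_dQ^d\,R\pr_*\bigl(\ev^*a\otimes\cO(m)\otimes P^N\bigr), \]
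the direct images being taken from $\cM'_d$ to $\fB'$. Forgetting $\xi$ is a
proper birational map $\cM'_d\to\cM_d\times_\fB\fB'$ of smooth stacks, and $P^N$
is pulled back under it. Hence $[1,0]=\cG$. Since $\ev^*\chi_i(p)=V_{i,x}$, we
also have $[\chi_i,0]=V_{i,x}\cG$.

\medskip

{\bf Proposition 2.} {\em For any $a$ and $m$ there is a power series in
$\hat Q$, with integer Laurent polynomials in $\hat p,q$ as coefficients, which
takes $\cG$ to $[a,m]$. It depends only on $G,a,m$.}

\medskip

{\em Proof.} By linearity let $a=p^\mu$. By (\ref{compare}),
\[ \ev^*p^\mu\otimes\cO(m)\otimes P^N=P^{N(\mu x)}\otimes\cO(m'),\qquad
m'(\beta)=m(\beta)-\mu\cdot\beta . \]
Choose a total order $\prec$ on the degrees along which $|\beta|$ does not
decrease, and put $y_\beta=\cO(D_\beta)$. We have the telescoping identity
\[ \cO(m')=1+\sum_\beta(1-y_\beta^{-1})\cdot
\frac{y_\beta^{m'(\beta)}-1}{1-y_\beta^{-1}}
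\prod_{\gamma\prec\beta}y_\gamma^{m'(\gamma)} . \]
The term $1$ contributes $\hat p^{\,\mu}\cG$. In the other terms,
$1-y_\beta^{-1}$ is the class of $\cO_{D_\beta}$, and the fraction is a Laurent
polynomial in $y_\beta$. A divisor $D_\gamma$ with $\gamma\prec\beta$ meets
$D_\beta$ only if $\gamma<\beta$. By Section 2.1, the factor multiplying
$\cO_{D_\beta}$ restricts to a finite sum $\sum_k\ell^k\boxtimes A_{\beta,k}$.
The classes $A_{\beta,k}\in K_G(X_{2,\beta})$ depend only on $m'$.

Push this forward to $\cM'_{d-\beta}$. The map $\ev_1:X_{2,\beta}\to X$ is flat
by homogeneity, so base change applies. Using (\ref{compare}) for $\ell$ and
(\ref{restrict}) for $P^{N(\mu x)}$, we find
\[ [p^\mu,m]=\hat p^{\,\mu}\cG+\sum_{\beta>0}\hat Q^\beta\hat p^{\,\mu}
\sum_k\bigl[\,q^{k-\mu\cdot\beta}(\ev_1)_*A_{\beta,k},\ k\,\bigr], \]
where the last $k$ denotes a constant function. Apply the same formula to the
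brackets on the right, and iterate. Every step raises the degree in $\hat Q$, so
each coefficient is obtained in finitely many steps. \qed

\medskip

Taking $a=\chi_i$ and $m=0$, we obtain series $\hat H'_i$, depending only on
$G$, such that $\hat H'_i\cG=V_{i,x}\cG$ for all families of all genera.

\section{The Toda operators}

{\bf 3.1.} Let $C=\CC P^1$, $x=0$, and let $E$ be trivial. Localization with
respect to $\CC^*\times T$ gives the factorization of
\cite[Proposition 2 and Section 5.1]{GL}:
\[ \cG(\cO(\la x))=\sum_w\La_w^\la\,J(Qq^{-\la},\La_w,q)\,
\frac{J(Q,\La_w,q^{-1})}{\prod_{\alpha>0}(1-\La_w^{-\alpha})} . \]
Here $\hat p^{\,\mu}$ shifts $\la$ by $\mu$, and $\hat Q^\beta$ multiplies by
$Q^\beta q^{-\la\cdot\beta}$. The characters
$\la\mapsto\La_w^\la q^{-\la\cdot d}$ are linearly independent, so the equation
$\hat H'_i\cG=\chi_i(\La)\cG$ holds for each $w$ separately. The last factor is
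invertible and independent of $\la$. Hence $\La^\la J(Qq^{-\la},\La,q)$ is an
eigenfunction of $\hat H'_i$ with eigenvalue $\chi_i(\La)$. Written out, this is
the system (\ref{rec}), and so $\hat H'_i=\hat H_i$.

The commutator $[\hat H_i,\hat H_j]$ annihilates the same function. By the
triangularity of (\ref{rec}) it is zero. To finish the proof of Theorem 1 it
remains to show that almost all $h_{i,\beta}$ vanish.

\medskip

{\bf 3.2.} For a cocharacter $\eta$ of $T$ and a rational function $F(p,q)$, let
$\deg_\eta F$ be the degree in $t$ of $F(p\,t^\eta,q)$, that is, the order of
its pole at $t=\infty$. It is unchanged by the shifts $p\mapsto p\,q^\gamma$.

\medskip

{\bf Proposition 3.} {\em We have $\deg_\eta J_d\le0$ for all $\eta$, and
$\deg_\eta J_d\le-|d|$ for strictly antidominant $\eta$. The same bounds hold
for the coefficients of the Laurent expansion of $J_d(p,e^\psi)$ in $\psi$.}

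\medskip

{\em Proof.} Let $d\neq0$. The function $J_d$ is the Euler characteristic of
$(1-q)^{-1}(1-qL)^{-1}$ on the compact orbifold $\ev^{-1}(1)\subset X_{1,d}$.
Apply the fixed point formula for $T$ and the orbifold Riemann--Roch theorem.
They express $J_d$ as a polynomial with constant coefficients in fractions
$1/(1-y)$, where $y$ is a root of unity times a monomial in $q$ and fractional
powers of $p$. Each fraction has $\deg_\eta\le0$, which gives the first bound.

Let $U_d$ be the space of graphs of degree $d$ over $\CC P^1$ with no tree over
$\infty$ and with $f(\infty)$ equal to the fixed point $1$. It is a smooth
orbifold of dimension $2|d|$. Its $\CC^*$-fixed locus is $\ev^{-1}(1)$, with
conormal bundle $q+qL$. Thus $U_d$ is connected by \cite{KP}, and
$J_d=\chi(U_d,\cO)$. The coefficients of the Pl\"ucker polynomials define a
proper, generically injective map from $U_d$ to an affine space. Its coordinates
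have characters $q^kp^{-\gamma}$, where $k>0$ and $\gamma$ lies in the cone
$R_+$ of nonnegative combinations of simple roots. So Euler characteristics of
equivariant bundles on $U_d$ have as denominators products of the binomials
$1-q^kp^{-\gamma}$.

Serre duality on the fixed locus gives
$J_d(p^{-1},q^{-1})=\chi(U_d,K_{U_d})$. By the Grauert--Riemenschneider theorem
this is the character of $H^0(U_d,K_{U_d})$. Consider the $T$-fixed point of
$U_d$ given by the constant map with $|d|$ lines attached at distinct points,
$d_i$ of them of degree $\alpha_i^\vee$. The positions of the nodes and their
smoothing parameters are local coordinates there. They have $T$-weights $0$
($|d|$ times) and $-\alpha_i$ ($d_i$ times). Taylor expansion at this point
shows that all weights of $H^0(U_d,K_{U_d})$ lie in $-\sum d_i\alpha_i-R_+$. The
same is then true of the numerator of its character. For strictly dominant
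$\eta$ the denominator has degree $0$ and the numerator has degree at most
$-|d|$. This is the second bound.

Finally, after the substitution $p\mapsto p\,t^\eta$ each binomial either does
not depend on $t$ or has a monomial leading coefficient. So both bounds survive
the expansion in $\psi$. \qed

\medskip

Induction on $\beta$ in (\ref{rec}) now gives
\begin{equation}\label{newton}
\begin{aligned}
\deg_\eta h_{i,\beta}&\le\deg_\eta\chi_i&&\text{for all }\eta,\\
\deg_\eta h_{i,\beta}&\le\deg_\eta\chi_i-|\beta|&&
\text{for strictly antidominant }\eta .
\end{aligned}
\end{equation}
By the first inequality the weights of $h_{i,\beta}$ lie in the convex hull of
$W\omega_i$. By the second, $h_{i,\beta}=0$ when $|\beta|$ is large. Theorem 1
is proved.

\section{Localization and the moving point}

{\bf 4.1.} Let $\Bbbk=\QQ(\La)$, and let $\mathcal N$ be a $\Bbbk$-vector space
with commuting locally nilpotent operators $\psi,\nu_1,\dots,\nu_r$. Consider
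expressions $\La^\la F(\la)$ with $F\in\mathcal N[\la_1,\dots,\la_r][[Q]]$. Let
$q$ act by $e^\psi$, let $\hat p^{\,\mu}$ shift $\la$ by $\mu$, and let
$\hat Q^\beta$ multiply by $Q^\beta e^{\beta\cdot\nu-(\la\cdot\beta)\psi}$. Call
$F$ a {\em solution} if $\hat H_i(\La^\la F)=\chi_i(\La)\La^\la F$ for all $i$.

\medskip

{\bf Lemma.} {\em A solution with $F(0)=0$ is zero.}

\medskip

{\em Proof.} A coefficient of $F$ of lowest degree in $Q$ is a polynomial in
$\la$ annihilated by the operators $\chi_i(\La e^{\p})-\chi_i(\La)$, where
$\p=(\p/\p\la_1,\dots,\p/\p\la_r)$. The Jacobian $\det(p_j\,\p\chi_i/\p p_j)$ is
the Weyl denominator $\delta(p)=p^\rho\prod_{\alpha>0}(1-p^{-\alpha})$, which is
nonzero. So these operators generate the maximal ideal of $\Bbbk[[\p]]$. The
polynomial is therefore constant, and hence zero. \qed

\medskip

By Section 3.1 the ratio
\[ \Phi(\la;Q,\La,\psi)=J(Qe^{-\la\psi},\La,e^\psi)\,/\,J(Q,\La,e^\psi) \]
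satisfies the same equations with $\nu=0$, and $\Phi(0)=1$. Its polar part in
$\psi$ is a solution with values in $\mathcal N=\Bbbk((\psi))/\Bbbk[[\psi]]$
which vanishes at $\la=0$. By the Lemma, $\Phi$ has no pole at $\psi=0$. Since
\begin{equation}\label{dPhi}
\frac{\p\Phi}{\p\la_i}\Big|_{\la=0}=-Q_i\frac{\p\cF}{\p Q_i},
\end{equation}
neither has $\cF$. At $\psi=0$ we get
$\Phi=\exp(-\sum\la_iQ_i\,\p\cF_0/\p Q_i)$, and the Toda equations turn into
(\ref{classical}). Thus
\begin{equation}\label{roots}
p(w)_i=\La_w^{\omega_i}
\exp\Bigl(-Q_i\frac{\p\cF_0}{\p Q_i}(Q,\La_w)\Bigr).
\end{equation}

{\bf 4.2.} {\em Proof of Theorem 2.} A $T$-fixed quasimap is a constant map to a
fixed point $w$, together with $r$ divisors. So the fixed locus of $QM_d$
consists of $|W|$ copies of
$C^{(d)}=\operatorname{Sym}^{d_1}C\times_S\dots\times_S
\operatorname{Sym}^{d_r}C$. On the copy $w$ we have
$\cP_i=\La_w^{\omega_i}\cO(\cD_i)$, where the $\cD_i$ are the universal
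divisors.

By Thomason's localization theorem \cite{Th}, after tensoring with $\Bbbk$ the
class $\phi_*\cO^{\vir}$ is a direct image from the fixed locus. The
Grothendieck--Riemann--Roch theorem for $C^{(d)}\to S$ then provides classes
$\gamma_{w,d}\in H^*(C^{(d)},\Bbbk)$, independent of $N$, such that
\[ \ch\cG(N)=\sum_w\La_w^{\deg N}I_w,\qquad
I_w=\sum_dQ^d\pr_*\bigl(\gamma_{w,d}\,e^{\sum\pi_*([\cD_i]\nu_i)}\bigr). \]

Pull the family back along $\pi:C\to S$, and take for $x$ the diagonal section.
Over the new base $C$ we have $q=\omega_{C/S}$ and $x^*N_i=N_i$. By flat base
change, $\ch\cG(N(\la x))=\sum_w\La_w^{\deg N+\la}F_w(\la)$, where
\[ F_w(\la)=\sum_dQ^d\pr_*\bigl(\gamma_{w,d}\,e^{\sum\pi_*([\cD_i]\nu_i)}\,
e^{\sum\la_i[\cD_i]}\bigr)\in H^*(C,\Bbbk)[\la][[Q]] . \]
The direct image is now taken along $C\times_SC^{(d)}\to C$. The exponentials
$\La_w^\la$ are linearly independent over polynomials in $\la$. By Theorem 1,
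each $F_w$ is therefore a solution in the sense of Section 4.1, with $\La_w$ in
place of $\La$. As $F_w(0)=\pi^*I_w$, the Lemma gives
\[ F_w(\la)=\pi^*I_w\cdot\Phi(\la;Qe^\nu,\La_w,\psi). \]

Differentiate in $\la_i$ at $\la=0$ and apply $\pi_*$. On the left this inserts
the degree $d_i$ of $\cD_i$ along the fibers. On the right we use (\ref{dPhi}).
The result is
\[ Q_i\frac{\p I_w}{\p Q_i}=-I_w\;Q_i\frac{\p}{\p Q_i}\,
\pi_*\cF(Qe^\nu,\La_w,\psi). \]
Hence $I_w=I_w|_{Q=0}\,\exp(-\pi_*\cF)$. Finally $M_0=X\times S$, with
obstruction bundle $R^1\pi_*\cO\otimes T_X$. So $I_w|_{Q=0}$ is the product over
roots stated in the theorem. \qed

\medskip

{\bf 4.3.} Let $S$ be a point and $\deg N=\la$. Then
$\pi_*\cF=\sum\la_iQ_i\,\p\cF_0/\p Q_i+(2g-2)\cF_1$, and Theorem 2 becomes
\begin{equation}\label{amplitude}
\cG(N)=\sum_wp(w)^\la\,\Xi(Q,\La_w)^{g-1},\qquad
\Xi(Q,\La)=e^{-2\cF_1}\prod_{\alpha>0}(1-\La^{-\alpha}).
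\end{equation}

{\bf Proposition 4.} {\em $\Xi(Q,\La_w)=\Delta_0(p(w))$.}

\medskip

{\em Proof.} Work modulo a power of the ideal $(Q)$. Put $A=\QQ[Q][p^{\pm1}]$
and $R=\QQ[Q][\chi_1,\dots,\chi_r]$, and make $A$ an $R$-algebra by
$\chi_i\mapsto H_i$. Modulo $Q$ it is free of rank $|W|$ by the
Pittie--Steinberg theorem \cite{St}. Since $Q$ is nilpotent and both rings are
flat over the truncated ring $\QQ[Q]$, the module $A$ is itself free. After the
extension of scalars $\chi_i\mapsto\chi_i(\La)\in\Bbbk$, evaluation at the
points $p(w)$ splits $A$ into $|W|$ factors.

The algebra $A=R[p^{\pm1}]/(H_i-\chi_i)$ is a finite free complete intersection
with Jacobian $p^\rho\Delta_0$. For such an algebra
$\operatorname{Hom}_R(A,R)$ is a free $A$-module of rank one, with a generator
$\res$ such that the trace is $\res$ precomposed with multiplication by the
Jacobian \cite{SS}. Thus
\[ \res F=\sum_wF(p(w))\,p(w)^{-\rho}/\Delta_0(p(w)). \]
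On the other hand, (\ref{amplitude}) for $g=0$ shows that the $R$-linear
functional $F\mapsto\sum_wF(p(w))/\Xi(Q,\La_w)$ takes values in $R$. Indeed, its
values on monomials are characters of $G$. So it equals
$F\mapsto\res(Up^\rho F)$ for some $U=\sum Q^\beta U_\beta(p)\in A$. Comparing
the terms with $w=1$, and writing $p$ for $p(1)$, we get
\begin{equation}\label{U}
U(p,Q)=\frac{\Delta_0(p)}{\Xi(Q,\La)}
=e^{2\cF_1}\Bigl(\frac{\La}{p}\Bigr)^{\rho}\,
\frac{\det(p_j\,\p H_i/\p p_j)}{\delta(\La)} .
\end{equation}

We estimate the $Q$-coefficients of the right side as functions of $\La$. By
Proposition 3 and (\ref{roots}), the coefficients of $\cF_1$ and of
$p_i/\La^{\omega_i}-1$ have $\deg_\eta\le0$ for all $\eta$, and $\deg_\eta<0$
for strictly antidominant $\eta$. By (\ref{newton}), the coefficients of
$\det(p_j\,\p H_i/\p p_j)-\delta(p)$ have $\eta$-degree in $p$ at most
$\sum\deg_\eta\chi_i=\deg_\eta\delta$. The inequality is strict for strictly
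antidominant $\eta$. So the right side of (\ref{U}) is $1$ plus a series without
constant term, whose coefficients obey the same two bounds as those of $\cF_1$.

In particular $U_0=1$. Suppose that $\beta\ne0$ is minimal with $U_\beta\neq0$.
The coefficient of $Q^\beta$ on the left of (\ref{U}) is then the Laurent
polynomial $U_\beta(\La)$. By the first bound it is constant, and by the second
it is zero. Hence $U=1$. \qed

\medskip

{\bf 4.4.} {\em Proof of Theorem 3.} For $\kappa=0$ and trivial $E$, combine
(\ref{amplitude}) with Proposition 4. To include $\Theta_\kappa$, apply
Theorem 2 to the constant family over $S=\Jac(C)^r$. Take for $N_i$ the
Poincar\'e bundle of the $i$-th factor, normalized at $x_0$ and twisted to
degree $\la_i$. Then $\nu_i=\la_i[x_0]+\zeta_i$ with
$\zeta_i\in H^1(C)\otimes H^1(S)$, and
$\theta_\kappa=-\frac12\sum\kappa_{ij}\pi_*(\zeta_i\zeta_j)$. We use this
notation for symmetric matrices with arbitrary entries. By (\ref{roots}),
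\[ \ch\cG(N)=\sum_wp(w)^\la\Delta_0(p(w))^{g-1}e^{-\theta_{b(w)}},\qquad
b(w)_{ij}=Q_j\frac{\p\ln p(w)_i}{\p Q_j}. \]

Let $\sigma$ be the Chern character of the direct image of
$\cO^{\vir}\otimes P^{\cO(\la x_0)}$ under $M_d\to\Jac(C)^r$, summed with the
weights $Q^d$. Since $P^N=\bigotimes\langle\cP_i,N_i\rangle$, the class
$\ch\cG(N)$ is the Fourier transform of $\sigma$. The Fourier transform is
invertible and takes $e^{\theta_\kappa}$ to
$(\det\kappa)^ge^{-\theta_{\kappa^{-1}}}$, and
$\int e^{\theta_\kappa}=(\det\kappa)^g$ (see \cite{Mu}). So $e^{-\theta_b}$ is
the transform of $(\det b)^ge^{\theta_{b^{-1}}}$. The integral of the latter
class against $e^{\theta_\kappa}$ is $\det(1+b\kappa)^g$. These statements are
polynomial in $b$, so they hold for degenerate $b$ as well. The left side of
(\ref{verlinde}) is therefore
\[ \int\sigma\,e^{\theta_\kappa}
=\sum_wp(w)^\la\Delta_0(p(w))^{g-1}\det(1+b(w)\kappa)^g . \]
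Differentiating (\ref{classical}) in $Q$ gives
$(p_j\,\p H_i/\p p_j)\,b=-(Q_j\,\p H_i/\p Q_j)$. Hence
$\Delta_0\det(1+b\kappa)=\Delta_\kappa$, which proves (\ref{verlinde}).

The stack of $G$-bundles on $C$ is connected, as $G$ is simply connected
\cite{DS}. The non-equivariant Euler characteristic is the rank of a perfect
complex on this stack, so it does not depend on $E$. \qed

\section{The canonical class and vanishing}

{\bf 5.1.} Fix a smooth curve $C$ and a degree $d$. Apply generic smoothness to
the maps from the universal graph space and its boundary strata to the stack of
$G$-bundles on $C$. For general $E$ we find that $M=M_d$ is a smooth orbifold of
dimension $2|d|+(1-g)\dim X$, or is empty, and that $\cO^{\vir}=\cO$. Its coarse
space is projective \cite{FP}, and its boundary $\sum\Gamma_\beta$ has normal
crossings. Here $\Gamma_\beta$ is the divisor where a node cuts off a tree of
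degree $\beta$. The map $\phi$ lifts to a birational map $\phi:M\to Y_d$.

Write $P^\la$ for the numerical class of $P^N$ with $\deg N=\la$.

\medskip

{\bf Proposition 5.} {\em The class $P^\la$ is ample on $Y_d$ if all
$\la_i>0$. On $M$ we have, numerically,
\[ K_M\equiv P^{(2g-2)\rho}+\sum_\beta(|\beta|-2)\,\Gamma_\beta . \]}

{\em Proof.} For the first statement it suffices to show that $\cP_i|_{x_0}$ is
ample on $\operatorname{Quot}_i$. Write $V_{i,E}$ as a quotient of a sum of $k$
copies of a very negative line bundle. This embeds $\operatorname{Quot}_i$ into
the corresponding Quot scheme of the trivial bundle of rank $k$, in a large
degree $n$. That scheme is the projectivization of the sum of $k$ Picard bundles
over $\operatorname{Pic}^nC$, and $\cP_i|_{x_0}$ becomes $\cO(1)$. For $k=1$
this is the divisor $x_0+\operatorname{Sym}^{n-1}C$ on $\operatorname{Sym}^nC$,
which is ample \cite[Chapter VII, \S2]{ACGH}. So the dual Picard bundle is
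ample, and so is a direct sum of copies of it.

Let $\pi:\Sigma\to M$ be the universal curve. The tangent class of $M$ is the
sum of $R\pi_*f^*T_{E/B}$ and the tangent class of the stack of nodal curves.
The Hodge bundle is trivial because $Rc_*\cO=\cO$. By the formula of Harris and
Mumford \cite{HM}, the second summand therefore has $c_1=2\sum\Gamma_\beta$. In
the first summand $R\pi_*c^*T_C$ is constant, and the Chern roots of
$\mathcal T$ are the positive roots $\alpha$. The Riemann--Roch theorem gives
\[ c_1(R\pi_*f^*\mathcal T)=\tfrac12\,\pi_*f^*\sum_{\alpha>0}\alpha^2
-\pi_*\bigl(f^*\rho\cdot c_1(\omega_{\Sigma/M})\bigr). \]
The class $\sum\alpha^2$ is $W$-invariant. On $E/B$ it is therefore pulled back
from $H^4(C,\QQ)=0$. Next, $\omega_{\Sigma/M}=c^*\omega_C(\sum Z_\beta)$, where
$Z_\beta$ is the tree cut off over $\Gamma_\beta$. By (\ref{deligne}) the last
term is $-P^{(2g-2)\rho}-\sum|\beta|\,\Gamma_\beta$. Adding up and changing
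sign gives the formula. \qed

\medskip

{\bf 5.2.} Put $\Gamma'=\sum_{|\beta|=1}\Gamma_\beta$ and
$\Gamma''=\sum_{|\beta|\ge3}(|\beta|-2)\Gamma_\beta$, so that
\[ K_M+\Gamma'\equiv P^{(2g-2)\rho}+\Gamma''. \]
A tree of degree $\beta$ with a given attaching point moves in a family of
dimension $2|\beta|-2$, and this does not change its image under $\phi$. Hence
$\Gamma''$ is $\phi$-exceptional, and $\phi_*\cO(\Gamma'')=\cO_{Y_d}$.

Let $M^{(k)}$, $k\ge0$, be the normalization of the locus where $k$ branches of
$\Gamma'$ meet. A general point of any of its components is a section with $k$
lines attached at distinct points. Through a point of $X$ there is only one line
of degree $\alpha_i^\vee$. So $\phi$ is generically finite on every component of
$M^{(k)}$.

\medskip

{\bf 5.3.} {\em Proof of Theorem 4.} Let $\cL$ be any line bundle on $Y_d$ such
that the class $\cL-P^{(2g-2)\rho}$ is ample. By Proposition 5 this covers the
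bundles in the theorem, since $\Theta_\kappa$ is nef. We have
$\phi^*\cL(\Gamma'')=K_M(\Gamma')\otimes\mathcal A$, where $\mathcal A$ is
numerically the pull-back of an ample class. Thus $\mathcal A$ is nef and big on
each component of each $M^{(k)}$.

Filter $K_M(\Gamma')$ by the number of polar branches. The Poincar\'e residue
identifies the quotients with the sheaves $K_{M^{(k)}}$, twisted by line bundles
of order at most two. The Kawamata--Viehweg theorem holds on orbifolds with
projective coarse space, and applies to each quotient. We obtain
\begin{equation}\label{van}
H^j(M,\phi^*\cL(\Gamma''))=0,\qquad j>0 .
\end{equation}
Taking $\cL$ sufficiently ample, we deduce that $R^j\phi_*\cO(\Gamma'')=0$ for
$j>0$. So $R\phi_*\cO(\Gamma'')=\cO_{Y_d}$, and (\ref{van}) says that
$H^j(Y_d,\cL)=0$ for $j>0$.

The composition $\cO_{Y_d}\to R\phi_*\cO_M\to R\phi_*\cO(\Gamma'')=\cO_{Y_d}$ is
the identity. By a theorem of Kov\'acs \cite{Ko}, a variety has rational
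singularities if its structure sheaf splits off in this way from the direct
image of the structure sheaf of a variety with rational singularities. The
coarse space of $M$ has quotient singularities, so this applies to $Y_d$.
Consequently $R\phi_*\cO_M=\cO_{Y_d}$, and
\[ \dim H^0(Y_d,\cL)=\chi(Y_d,\cL)=\chi(M,\phi^*\cL). \]
The last number depends only on the numerical class of $\cL$ and is given by
Theorem 3. \qed

\medskip

{\bf 5.4. Example: $r=1$.} Here $H_1=(1-Q)p+p^{-1}$. At $\La=1$ the solutions of
(\ref{classical}) are $p=1/(1-s)$ with $s=\pm\sqrt Q$, and $\Delta_0=2s(1-s)$.
For $\kappa=0$ the right side of (\ref{verlinde}) is
$\sum_s(2s)^{g-1}(1-s)^{g-1-\la}$. So for general $E$, $2d+1\ge g$ and
$\la>2g-2$,
\[ \dim H^0(Y_d,P^N)=2^g\binom{\la+2d+1-2g}{2d+1-g}. \]
For $g=0$ this is the number of sections of $\cO(\la)$ on $\CC P^{2d+1}$. For
$2d+1=g$ it is the classical number $2^g$ of maximal line subbundles.

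Now let $g$ be even and $d=g/2$. Then $M_d=Y_d$ is a nonempty smooth curve. It
has no boundary, because sections of smaller degree have negative expected
dimension. By Proposition 5 its canonical bundle is numerically equivalent to
$P^{(2g-2)\rho}$, and $H^1(Y_d,K_{Y_d})\ne0$. Thus Theorem 4 fails at
$\la=2g-2$.

\end{document}
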